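\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{(\mathrm{R}_p)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\De=\Delta
\let\eps=\varepsilon
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A criterion for the Riesz transform on connected sums]
{A necessary and sufficient condition for the boundedness of the Riesz transform on connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The nonnegative Laplacian $\De$ of a complete Riemannian manifold $N$ satisfies $\|d\varphi\|_2=\|\De^{1/2}\varphi\|_2$. Consequently $d=T\De^{1/2}$, where the Riesz transform $T=d\De^{-1/2}$ is a partial isometry of $L^2$ spaces vanishing on $\ker\De$. We say that $N$ satisfies $\Rp$ if
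$$\|Tf\|_p\le C\|f\|_p\qquad\text{for all } f\in L^2(N)\cap L^p(N).$$
This property can be lost under gluing. For $n\ge3$ it holds on $\R^n$ for every $p\in(1,\infty)$, but on $\R^n\#\R^n$ only for $p<n$ \cite{CD,CCH}. In this paper we determine exactly when a connected sum satisfies $\Rp$.

Two manifolds are \emph{isometric at infinity} if they become isometric once a compact set is removed from each. The first general gluing theorem is due to G.~Carron \cite{C1}.

\begin{theo}\label{thA}
Let $M_1$ be complete, with Ricci curvature bounded from below and positive injectivity radius. Suppose that for some $\nu>3$
\begin{equation}\label{sob}
\|\varphi\|_{2\nu/(\nu-2)}\le C\|d\varphi\|_2,\qquad \varphi\in C_0^\infty(M_1).
\end{equation}
For $\nu/(\nu-1)<p<\nu$, property $\Rp$ passes from $M_1$ to every complete manifold isometric at infinity to finitely many copies of $M_1$.
\end{theo}

The published version of \cite{C1} does without the injectivity radius. B.~Devyver \cite{De} replaced the bound $p<\nu$ by a $p$-hyperbolicity assumption, and removed it for manifolds with one end. His theorem is the closest to ours. It still requires a lower Ricci bound, a Sobolev inequality with $\nu>2$, and the boundedness of the Riesz transform of the model on an interval of exponents going beyond $p$.

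Further stability results hold under volume doubling and Gaussian bounds \cite{J,JL}, or for changes of the metric under bounded geometry \cite{CDu}. Manifolds with decaying Ricci curvature are studied in \cite{C2,He2}, and the gluing of the reverse inequality in \cite{He1}. Sharp ranges are known for conic ends \cite{GH}, for ends that are products of $\R^d$, $d\ge2$, with a compact manifold \cite{HS2,HNS}, and for one-dimensional models \cite{HS1}. Finally, R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL} have recently proved the Coulhon--Duong conjecture:

\begin{theo}\label{thB}
Every complete noncompact manifold satisfies $\Rp$ for $1<p\le2$.
\end{theo}

Only the exponents $p>2$ are therefore in question. A connected manifold $N$ is \emph{$p$-hyperbolic} if every compact set $K$ has a constant $C_K$ such that $\|\varphi\|_{L^p(K)}\le C_K\|d\varphi\|_p$ for all $\varphi\in C_0^\infty(N)$. Let $H_t$ be the heat kernel of $N$, fix $o\in N$, and put
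$$\gamma_N(t)=1+\int_1^tH_s(o,o)\,ds,\qquad t\ge1 .$$
A change of $o$ alters $\gamma_N$ only by a bounded factor. Our main result assumes nothing beyond completeness.

\begin{theo}\label{main}
Let $2<p<\infty$ and $q=p/(p-1)$. Let $M$, $M_1$, $M_2$ be complete connected Riemannian manifolds, with $M$ isometric at infinity to $M_1\sqcup M_2$. Then $M$ satisfies $\Rp$ if and only if $M_1$ and $M_2$ satisfy $\Rp$ and one of the following two conditions holds.
\begin{itemize}
\item[(H)] Both $M_1$ and $M_2$ are $p$-hyperbolic.
\item[(P)] There are $\beta<q$ and $c>0$ such that $\gamma=\gamma_{M_1}+\gamma_{M_2}$ satisfies
\begin{equation}\label{growth}
\frac{\gamma(t)}{\gamma(s)}\ge c\Big(\frac ts\Big)^{1-\beta/2}\qquad\text{for all } t\ge s\ge1 .
\end{equation}
\end{itemize}
\end{theo}

If $H_t(o,o)$ is comparable to $t^{-d/2}$ with $d<2$, then $\gamma_N(t)$ is comparable to $t^{1-d/2}$. Roughly speaking, then, either both summands have dimension larger than $p$ at infinity, or the smaller one has dimension less than $q$. Which summand is the smaller one may depend on the scale. For the line with a power weight, both thresholds were found by A.~Hassell and A.~Sikora \cite{HS1}.

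Condition (P) always holds when $M_2$ is compact. Hence $\Rp$ is unaffected by any change of the metric and of the topology on a compact set which keeps the manifold connected.

\begin{cor}\label{corpert}
Let $2<p<\infty$. If two complete connected manifolds are isometric at infinity and one of them satisfies $\Rp$, then so does the other.
\end{cor}

Any finite number of summands can be treated by induction. The last assertion below, together with Theorem \ref{thB}, contains Theorem \ref{thA}, without the restriction $\nu>3$ and without any assumption on the curvature or the injectivity radius.

\begin{cor}\label{corsum}
Let $2<p<\infty$ and let $M,M_1,\dots,M_b$ be complete and connected, with $M$ isometric at infinity to $M_1\sqcup\dots\sqcup M_b$. Then $M$ satisfies $\Rp$ if and only if every $M_i$ does and, for each $j=2,\dots,b$,
\begin{itemize}
\item either $M_j$ and at least one of $M_1,\dots,M_{j-1}$ are $p$-hyperbolic,
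\item or $\gamma=\gamma_{M_j}+\min_{i<j}\gamma_{M_i}$ satisfies \eqref{growth} for some $\beta<q$ and $c>0$.
\end{itemize}
In particular, if every $M_i$ satisfies \eqref{sob} for some $\nu>p$, then $M$ satisfies $\Rp$ if and only if every $M_i$ does.
\end{cor}

For summands of nonnegative Ricci curvature the criterion involves only the volume growth, see \S\ref{ricci}. We also give there a connected sum on which the interval of boundedness contains its upper endpoint.

As in \cite{CCH,HS2}, we write $T$ as an integral of the resolvent and separate high and low energies. As in \cite{C1}, we use a parametrix whose error has compact support. The use of $p$-hyperbolicity and the subtraction of a local mean come from \cite{De}. Three further arguments take the place of the geometric hypotheses. First, $\Rp$ itself forces the error to be absolutely integrable in the spectral parameter (Lemma \ref{abs}). Second, under (P) the remaining terms can be summed by grouping the energies according to an effective volume (Lemma \ref{sum}). Third, testing $\Rp$ on a function which separates the summands gives an integral inequality that forces (H) or (P) (\S\ref{necsec}).

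The preprint \cite{CJLL} enters the proof of Theorem \ref{main} only through Lemma \ref{hyp}(iii). Without it, the ``if'' part stands as stated, and the equivalence holds with (H) replaced by the condition (H$'$) of Section \ref{proof}.

\section{Analytic preliminaries}

Manifolds are smooth, complete, without boundary, of a fixed dimension $n\ge2$, and have finitely many components. Throughout, $2<p<\infty$ and $q=p/(p-1)$, and $r'$ is the exponent conjugate to $r$. The constants implicit in $\lesssim$ and $\simeq$ may depend on the manifolds, the exponents and the fixed auxiliary sets and functions. They never depend on the spectral parameters $k,\kappa,\eps\in(0,1]$.

\subsection{Spectral multipliers}
Let $G_k=(\De+k^2)^{-1}$. The operator $k^2G_k$ preserves positivity and is a contraction of $L^r$ for $1\le r\le\infty$. In particular $\|\De G_k\|_{r\to r}\le2$.

We use the multiplier theorem of Stein and Cowling \cite{Co}: if $m$ is bounded and holomorphic in the sector $|\arg\lambda|<3\pi/4$ and has a limit at $0$, then $\|m(\De)\|_{r\to r}\le C_r\sup|m|$ for $1<r<\infty$. For $a\in L^\infty(0,1)$ vanishing near $0$, put
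$$S_a=\int_0^1a(k)G_k\,dk .$$
Since $|\lambda+k^2|\simeq|\lambda|+k^2$ in the sector, we have for $1<r<\infty$
\begin{equation}\label{mult}
\|\De^{1/2}S_a\|_{r\to r}\lesssim\|a\|_\infty,\qquad \|\De^{1/2}G_k\|_{r\to r}\lesssim k^{-1}.
\end{equation}
The operators $\De^{1/2}(1+\De)^{-1/2}$ and $(1+\De)^{1/2}\int_1^\infty G_k\,dk$ are bounded on $L^r$ for the same reason. Thus $\Rp$ implies that $d(1+\De)^{-1/2}$ is bounded on $L^p$, and that
\begin{equation}\label{dS}
\|dS_af\|_p\lesssim\|a\|_\infty\|f\|_p .
\end{equation}
Conversely, $Tf=\frac2\pi\lim_{\eps\to0}d\int_\eps^\infty G_kf\,dk$ in $L^2$. By Fatou's lemma, $\Rp$ holds as soon as $d(1+\De)^{-1/2}$ is bounded on $L^p$ and
\begin{equation}\label{low}
\Big\|\int_\eps^1dG_kf\,dk\Big\|_p\lesssim\|f\|_p
\end{equation}
for all bounded $f$ with compact support.

\subsection{Some estimates on the resolvent}
Let $N$ be connected. Fix a compact set $K\subset N$ and a smooth function $\psi\ge0$, supported in $K$, with $\int\psi=1$. Put
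$$g_N(k)=\ip{G_k\psi}{\psi}.$$
Quantities of this kind are used in \cite{GIS} to estimate heat kernels on connected sums. The function $g_N$ is nonincreasing and $k^2g_N$ is nondecreasing, so $1\lesssim g_N(k)\lesssim k^{-2}$.

A \emph{source} is a bounded measurable function $F$ vanishing outside $K$, and its \emph{mass} is $\int F$. Its potential $u=G_kF$ is of class $C^1$ and obeys the maximum principle
\begin{equation}\label{max}
\sup_Nu\le\mu:=\max\big(0,\max_Ku\big),
\end{equation}
as one sees by testing $(\De+k^2)u=F$ against $(u-\mu)_+\in H^1(N)$. We will often use the Poincar\'e inequality in the form
\begin{equation}\label{poinc}
\|\varphi-\ip\varphi\psi\|_{L^r(D)}\le C_{D,r}\|d\varphi\|_r\qquad(D\subset N\text{ compact}).
\end{equation}

\begin{lem}\label{pot}
Let $F$ be a source of mass $m$. Then:
\begin{itemize}
\item[(i)] $\|G_kF-mg_N(k)\|_{C^1(K)}\lesssim\|F\|_\infty$;
\item[(ii)] $\|G_kF\|_\infty\lesssim\|F\|_\infty+|m|g_N(k)$, and $|G_kF|\lesssim\|F\|_\infty G_k\psi$ on $N$;
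\item[(iii)] if $m=0$, then $\|\De^{1/2}G_kF\|_p\lesssim\|F\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We argue as in the construction of Green functions in \cite{LT}. Suppose first that $F\ge0$, and let $u=G_kF$. By \eqref{max}, the function $\mu-u$ is nonnegative on $N$ and vanishes at a point of $K$. Moreover $|\De u|=|F-k^2u|\le\|F\|_\infty$. The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} and interior estimates, applied on a relatively compact connected neighbourhood of $K$, give $\|\mu-u\|_{C^1(K)}\lesssim\|F\|_\infty$. By linearity, every source satisfies
$$\|G_kF-\ip{G_kF}\psi\|_{C^1(K)}\lesssim\|F\|_\infty .$$
In particular $G_k\psi=g_N(k)+O(1)$ on $K$. Hence $\ip{G_kF}\psi=\ip F{G_k\psi}=mg_N(k)+O(\|F\|_\infty)$.

(ii) The first bound follows from (i) and \eqref{max}. On $K$ we have both $G_k\psi\ge G_1\psi\gtrsim1$ and $G_k\psi\ge g_N(k)-C$, so $G_k\psi\gtrsim g_N(k)$ there. This proves the second bound on $K$. It extends to $N$ by \eqref{max}, applied to the sources $\pm F-C\|F\|_\infty\psi$.

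(iii) By \eqref{poinc}, $|\ip F\varphi|\lesssim\|F\|_\infty\|\De^{1/2}\varphi\|_2$ for $\varphi\in H^1$. Thus $F=\De^{1/2}\Phi$ with $\Phi\perp\ker\De$ and $\|\Phi\|_2\lesssim\|F\|_\infty$. In $L^2$ we have $\Phi=\frac2\pi\lim_{\eps\to0}\int_\eps^\infty G_sF\,ds$. Using (ii) for $s\le1$ and $\|G_sF\|_\infty\le s^{-2}\|F\|_\infty$ for $s\ge1$, we get $\|\Phi\|_\infty\lesssim\|F\|_\infty$. Therefore $\|\Phi\|_p\lesssim\|F\|_\infty$. The claim follows since $\De^{1/2}G_kF=\De G_k\Phi$.
\end{proof}

Write $Q_k(\varphi)=\|d\varphi\|_2^2+k^2\|\varphi\|_2^2$ and
$$\capa_k(K)=\inf\{Q_k(\varphi):\varphi\in H^1(N),\ \varphi=1\text{ a.e. on }K\}.$$

\begin{lem}\label{cap}
For every choice of $K$, $\psi$ and $o$, we have $\gamma_N(k^{-2})\simeq g_N(k)\simeq1/\capa_k(K)$.
\end{lem}

\begin{proof}
The local parabolic Harnack inequality gives $H_t(x,y)\lesssim H_{t+1}(x',y')$ for $t\ge1$ and $x,y,x',y'\in K\cup\{o\}$. Hence
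$$g_N(k)=\int_0^\infty e^{-k^2t}\ip{e^{-t\De}\psi}\psi\,dt\simeq1+\int_1^\infty e^{-k^2t}H_t(o,o)\,dt .$$
The right side is comparable to $\gamma_N(k^{-2})$ because $H_t(o,o)$ is nonincreasing.

The inequality $\ip\varphi\psi^2\le g_N(k)Q_k(\varphi)$ shows that $\capa_k(K)\ge1/g_N(k)$. Conversely, $\varphi=G_k\psi/g_N(k)$ satisfies $\ip\varphi\psi=1$ and $Q_k(\varphi)=1/g_N(k)$. Fix $\eta\in C_0^\infty(N)$ equal to $1$ on $K$. Then $\varphi+\eta(1-\varphi)$ equals $1$ on $K$, and $Q_k(\eta(1-\varphi))\lesssim\|d\varphi\|_2^2$ by \eqref{poinc}.
\end{proof}

\subsection{On $p$-hyperbolicity}
We keep the same notation and set
$$U_N=\int_0^1G_k\psi\,dk .$$
By Lemma \ref{pot}(ii), the condition $U_N\in L^q$ does not depend on $\psi$. Parts (ii) and (iii) below follow the argument of \cite{De}.

\begin{lem}\label{hyp}\leavevmode
\begin{itemize}
\item[(i)] If $U_N\in L^q$, then $g_N(k)\lesssim1$ and $\|\De^{1/2}G_k\psi\|_p\lesssim1$.
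\item[(ii)] If $N$ is $p$-hyperbolic and satisfies $\Rp$, then $U_N\in L^q$.
\item[(iii)] If $U_N\in L^q$, then $N$ is $p$-hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{pot}(ii), $\|U_N\|_\infty\lesssim\int_0^1g_N=\ip{U_N}\psi<\infty$. Hence $\Phi=\frac2\pi\int_0^\infty G_k\psi\,dk$ lies in $L^q\cap L^\infty\subset L^2\cap L^p$. By the spectral theorem, $\psi\perp\ker\De$ and $\psi=\De^{1/2}\Phi$. Thus $g_N(k)\le\|\Phi\|_2^2$ and $\De^{1/2}G_k\psi=\De G_k\Phi$.

(ii) By completeness, $C_0^\infty(N)$ is dense in $W^{1,p}(N)$. For $a=\mathbf 1_{[\eps,1]}$ and $f\in C_0^\infty(N)$, we deduce from $p$-hyperbolicity and \eqref{dS} that
$$|\ip f{S_a\psi}|=|\ip{S_af}\psi|\lesssim\|dS_af\|_p\lesssim\|f\|_p .$$
So $\|S_a\psi\|_q\lesssim1$, and we let $\eps\to0$.

(iii) The manifold is noncompact because $\psi\perp\ker\De$. By Theorem \ref{thB}, $T\Phi\in L^q$. For $\varphi\in C_0^\infty(N)$ this gives $|\ip\varphi\psi|=|\ip{d\varphi}{T\Phi}|\lesssim\|d\varphi\|_p$, and \eqref{poinc} concludes the proof.
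\end{proof}

\subsection{High energies}\label{high}
Let $N$ and $N'$ be isometric at infinity. We may assume that the removed compact sets meet every component, and we identify their complements with a single manifold $\Omega$. On each of $N$ and $N'$, let $\delta$ be the distance to the removed set. The two functions agree on $\Omega$, since $\delta(x)$ is the infimum of the lengths of the paths in $\Omega$ which start at $x$ and leave every compact subset of $\Omega$. The sets $\{\delta\le t\}$ are compact.

Fix a smooth function $\chi:\Omega\to[0,1]$ which vanishes near $\{\delta\le1\}$ and equals $1$ near $\{\delta\ge2\}$. We extend it by zero to both manifolds. If $\varphi$ is a function on one of them, then $\chi\varphi$ is a function on both.

\begin{lem}\label{local}
If $d(1+\De)^{-1/2}$ is bounded on $L^p(N)$, then the same is true on $N'$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the domain of $\De$ in $L^p$. It has $C_0^\infty$ as a core \cite{St}. By the multiplier theorem, $1+\De$ has bounded imaginary powers. The domain of $(1+\De)^{1/2}$ is therefore the complex interpolation space $[L^p,\mathcal D]_{1/2}$ \cite[Theorem 1.15.3]{Tr}.

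By the interior $L^p$ estimates, multiplication by $\chi$ is bounded from $\mathcal D(N')$ to $\mathcal D(N)$. Likewise, multiplication by $1-\chi$ is bounded from $\mathcal D(N')$ to the $W^{2,p}$ functions supported in $\{\delta\le2\}$. Both maps are bounded on $L^p$. We interpolate, using finitely many charts and $[L^p(\R^n),W^{2,p}(\R^n)]_{1/2}=W^{1,p}(\R^n)$ for the second map, and get
$$\|(1+\De)^{1/2}(\chi\varphi)\|_{L^p(N)}+\|d((1-\chi)\varphi)\|_{L^p(N')}\lesssim\|(1+\De)^{1/2}\varphi\|_{L^p(N')}.$$
By assumption, the first term controls $\|d(\chi\varphi)\|_p$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $M,M_1,M_2$ be as in Theorem \ref{main}, and put $M_0=M_1\sqcup M_2$. We use the notation of \S\ref{high} for the pair $M$, $M_0$. Let $\Omega_i=\Omega\cap M_i$ and $\chi_i=\chi\mathbf 1_{\Omega_i}$. On each $X\in\{M,M_1,M_2\}$ we take $K=\{\delta\le3\}$ and fix a function $\psi_X$ as above. We write $\psi_i$, $g_i$ for $\psi_{M_i}$, $g_{M_i}$, and set
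$$g=g_1+g_2,\qquad V(k)=\frac1{k^2g(k)} .$$
The function $V$ is continuous and nonincreasing, and $V\gtrsim1$. It plays the role of the volume of a ball of radius $1/k$ in the smaller summand.

The nonnegative quantity $\capa_k(K)-k^2\vol K$ for $M$ is the sum of the same quantities for $M_1$ and $M_2$. Lemma \ref{cap} thus gives
\begin{equation}\label{gM}
g_M\simeq\min(g_1,g_2).
\end{equation}
By the same lemma, (P) holds if and only if there is $\beta\in(0,q)$ such that
\begin{equation}\label{PV}
V(k)\lesssim(\kappa/k)^\beta V(\kappa),\qquad 0<k\le\kappa\le1 .
\end{equation}
In place of (H) we work with the condition
\begin{itemize}
\item[(H$'$)] $U_{M_1}\in L^q(M_1)$ and $U_{M_2}\in L^q(M_2)$.
\end{itemize}

\begin{prop}\label{suff}
If {\rm(H$'$)} or {\rm(P)} holds, then $M$ satisfies $\Rp$ if and only if $M_0$ does.
\end{prop}

\begin{prop}\label{nec}
If $M$ satisfies $\Rp$, then {\rm(H$'$)} or {\rm(P)} holds.
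\end{prop}

The ``if'' part of Theorem \ref{main} follows from Lemma \ref{hyp}(ii) and Proposition \ref{suff}. The ``only if'' part follows from Proposition \ref{nec}, Proposition \ref{suff} and Lemma \ref{hyp}(iii).

We prove the two implications of Proposition \ref{suff} together. From now on, $(N,N')$ is either $(M,M_0)$ or $(M_0,M)$. When both manifolds are involved, $G_k$ is the resolvent of $N$ and $G'_k$ is that of $N'$.

\subsection{Moving sources between the two manifolds}

\begin{lem}\label{move}
Let $F$ be a source on $N'$ with zero mass on each component. Then $\chi G'_kF=G_k\tilde F$ for a source $\tilde F$ on $N$ such that $\|\tilde F\|_\infty\lesssim\|F\|_\infty$ and, on each component $X$ of $N$,
$$\Big|\int_X\tilde F\Big|\lesssim\frac{\|F\|_\infty}{g(k)} .$$
\end{lem}

\begin{proof}
Assume $\|F\|_\infty=1$, and let $v=G'_kF$ and $\tilde F=\chi F+[\De,\chi]v$. By Lemma \ref{pot}(i), $\|v\|_{C^1(K)}\lesssim1$, so $\|\tilde F\|_\infty\lesssim1$. On $N'$ we have $F-\tilde F=(\De+k^2)((1-\chi)v)$. The total mass of $\tilde F$ is therefore $-k^2\int(1-\chi)v=O(k^2)$, and $k^2\lesssim1/g$. This settles the case $N=M$.

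If $N=M_0$, let $m_i$ be the mass of $\tilde F$ on $M_i$. Since $G_k\tilde F=\chi v$ is bounded on $K$, Lemma \ref{pot}(i) gives $|m_i|g_i(k)\lesssim1$. So $|m_i|\lesssim1/g(k)$ for the index $i$ with the larger $g_i(k)$. The bound on $m_1+m_2$ gives the same for the other index.
\end{proof}

Fix a smooth function $\theta:M\to[0,1]$ equal to $1$ on $\Omega_1\cap\{\delta\ge1\}$ and to $0$ on $\Omega_2\cap\{\delta\ge1\}$. Then $\De\theta$ is a source of zero mass. On $M$ we define
$$w_k=(\De+k^2)^{-1}\De\theta,\qquad z_k=\theta-w_k,\qquad e(k)=\|dz_k\|_2^2+k^2\|w_k\|_2^2 .$$
The function $w_k$ is the unique minimizer of $\|d(\theta-w)\|_2^2+k^2\|w\|_2^2$ over $w\in H^1(M)$, and $e(k)$ is the minimum. In particular $e(k)/k^2$ is nonincreasing. Also $e(k)=\|d\theta\|_2^2-\ip{w_k}{\De\theta}$, whence
\begin{equation}\label{eprime}
e(k)=\ip{dz_k}{d\theta},\qquad e'(k)=2k\|w_k\|_2^2 .
\end{equation}

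\begin{lem}\label{w}
We have $0\le z_k\le1$, and
$$\|w_k\|_\infty\le1,\qquad\|w_k\|_1\lesssim V(k),\qquad e(k)\lesssim1/g(k).$$
If $M_1$ and $M_2$ are noncompact, then $e(k)\simeq1/g(k)$.
\end{lem}

\begin{proof}
Truncating $z_k$ to $[0,1]$ does not increase the functional. By uniqueness $0\le z_k\le1$, and so $|w_k|\le1$.

Let $v=\chi_i|w_k|$, which is $\chi_1w_k$ for $i=1$ and $-\chi_2w_k$ for $i=2$. By Lemma \ref{move}, $h=(\De+k^2)v$ is a source on $M_i$ of mass $O(1/g(k))$. Testing against $\min(v/t,1)$ gives
$$k^2\int v\min(v/t,1)\le\int h\min(v/t,1).$$
As $v$ is smooth, $h=0$ almost everywhere on $\{v=0\}$. Letting $t\to0$ we obtain $k^2\|v\|_1\le\int h\lesssim1/g(k)$. Since $V\gtrsim1$, it follows that $\|w_k\|_1\lesssim V(k)$.

Let $\varphi_i\in H^1(M_i)$ be equal to $1$ on $K$. View it as a function on $M$, equal to $1$ outside $\Omega_i\setminus K$. The competitors $w=\theta\varphi_1$ and $w=(\theta-1)\varphi_2$ show that $e(k)\le Q_k(\varphi_i)+Ck^2$ for $i=1,2$, with $Q_k$ computed on $M_i$. By Lemma \ref{cap}, $e(k)\lesssim\min_i1/g_i(k)\simeq1/g(k)$.

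If both summands are noncompact, then $\theta$ is not constant, so $e(k)\ge k^2e(1)\gtrsim k^2$. Let $c=\ip{z_k}{\psi_M}$. By \eqref{poinc}, $\|z_k-c\|^2_{L^2(K)}\lesssim e(k)$. If $c\le1/2$, take $\varphi=1-c+\chi_1(c-z_k)$ on $M_1$. Otherwise take $\varphi=c+\chi_2(z_k-c)$ on $M_2$. In both cases $\varphi$ equals $|w_k|$ on $\{\delta\ge2\}$, and is a constant not less than $1/2$ on $\{\delta\le1\}$. Moreover $Q_k(\varphi)\lesssim e(k)+k^2\lesssim e(k)$. Lemma \ref{cap}, for the compact set $\{\delta\le1\}$, gives $1/g(k)\lesssim e(k)$.
\end{proof}

\begin{lem}\label{mean}
Let $X\in\{M,M_1,M_2\}$. Under {\rm(H$'$)}, we have $U_X\in L^q$. Under {\rm(H$'$)} or {\rm(P)},
$$\int_0^1\frac{|\ip{G_kf}{\psi_X}|}{g(k)}\,dk\lesssim\|f\|_p,\qquad f\in L^p(X).$$
\end{lem}

\begin{proof}
Assume (H$'$). By Lemma \ref{hyp}(i) and \eqref{gM}, $g_M$ is bounded. So $u_k=G_k\psi_M$ is bounded in $C^1(K)$, and $\chi u_k$ is the potential on $M_0$ of a uniformly bounded source. By Lemma \ref{pot}(ii), $\chi_iu_k\lesssim G_k\psi_i$ on $M_i$. Thus $U_M\in L^q$. The inequality follows from $g\gtrsim1$ and
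\begin{equation}\label{meanH}
\int_0^1|\ip{G_kf}{\psi_X}|\,dk\le\ip{|f|}{U_X}\lesssim\|f\|_p .
\end{equation}

In all cases $\|G_k\psi_X\|_1\le k^{-2}$ and $\|G_k\psi_X\|_\infty\lesssim g_X(k)\lesssim g(k)$, so that
\begin{equation}\label{Lr}
\|k^2G_k\psi_X\|_r\lesssim V(k)^{-1/r'},\qquad1<r<\infty .
\end{equation}
Under (P) this gives $\|G_k\psi_X\|_q/g(k)\lesssim V(k)^{1/q}\lesssim k^{-\beta/q}$, which is integrable on $(0,1)$.
\end{proof}

\subsection{Construction of the parametrix}\label{param}
In this subsection we assume that $N$ satisfies $\Rp$, and that (H$'$) or (P) holds. Let $f$ be bounded, compactly supported, and zero on $\{\delta\le4\}$. It is a function on both $N$ and $N'$, and we put
$$u_k=G_kf,\qquad v_k=G'_kf .$$
For a function $\varphi$ on $N$ or $N'$, let $\bar\varphi$ be the locally constant function equal to $\ip\varphi{\psi_X}$ on each component $X$.

\begin{lem}\label{abs}
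We have $\displaystyle\int_0^1\Big(\|v_k-\bar v_k\|_{C^1(\{\delta\le2\})}+k^2\|\bar v_k\|_\infty\Big)\,dk\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
We start on $N$. Let $\varphi=S_af$ with $|a|\le1$. By \eqref{poinc} and \eqref{dS}, the $L^p$ norm of $\varphi-\bar\varphi$ on $\{\delta\le4\}$ is $O(\|f\|_p)$. On $\{\delta<4\}$ we have, for every $j\ge1$,
$$\De^j\varphi=(-1)^j\int_0^1a(k)k^{2j}u_k\,dk ,$$
and the $L^p$ norm of the right side is at most $\|f\|_p$. Interior regularity and the Sobolev embedding give $\sup_K|\varphi-\bar\varphi|\lesssim\|f\|_p$, uniformly in $a$. For a given $x\in K$, choose $a(k)=\mathbf 1_{[\eps,1]}(k)\sign(u_k-\bar u_k)(x)$ and let $\eps\to0$. We find $\int_0^1|u_k-\bar u_k|(x)\,dk\lesssim\|f\|_p$. Integration in $x$ yields
\begin{equation}\label{absN}
\int_0^1\|u_k-\bar u_k\|_{L^1(K)}\,dk\lesssim\|f\|_p .
\end{equation}

We now pass to $N'$. Fix $k$, and let $\sigma=\mathbf 1_K\sign(v_k-\bar v_k)$. Put $F=\sigma-\sum_X(\int_X\sigma)\psi_X$, where $X$ runs over the components of $N'$. Lemma \ref{move} applies to $F$. Since $f=\chi f$,
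\begin{align*}
\|v_k-\bar v_k\|_{L^1(K)}&=\ip{v_k}F=\ip f{\chi G'_kF}=\ip{u_k}{\tilde F}\\
&\lesssim\|u_k-\bar u_k\|_{L^1(K)}+\|\bar u_k\|_\infty/g(k).
\end{align*}
On $\{\delta<4\}$ we have $(\De+k^2)(v_k-\bar v_k)=-k^2\bar v_k$, so interior estimates give
$$\|v_k-\bar v_k\|_{C^1(\{\delta\le2\})}\lesssim\|v_k-\bar v_k\|_{L^1(K)}+k^2\|\bar v_k\|_\infty .$$
As $k^2\lesssim1/g(k)$, the result follows from \eqref{absN} and Lemma \ref{mean}.
\end{proof}

Next we transplant $v_k$ to $N$. If $N=M$, let $c_i=c_i(k)$ be the value of $\bar v_k$ on $M_i$, and put $\ell_k=c_1\theta+c_2(1-\theta)$. If $N=M_0$, let $c_1=c_2=\ell_k$ be the constant $\bar v_k$. In both cases $\ell_k$ is a function on $N$ which equals $\bar v_k$ on $\supp\chi$. The function
$$\tilde v_k=\chi(v_k-\bar v_k)+\ell_k=\chi v_k+(1-\chi)\ell_k$$
belongs to $H^1(N)$ and solves $(\De+k^2)\tilde v_k=f+F_k+\De\ell_k$, where
$$F_k=[\De,\chi](v_k-\bar v_k)+k^2(1-\chi)\ell_k .$$
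If $N=M$, then $G_k\De\ell_k=(c_1-c_2)w_k$. Applying $dG_k$ to the equation and subtracting $d\ell_k$, we obtain
\begin{equation}\label{identity}
d\big(\chi(v_k-\bar v_k)\big)=dG_kf+dG_kF_k-(c_1-c_2)\,dz_k ,
\end{equation}
where the last term is absent if $N=M_0$. The error $F_k$ is a source, and Lemma \ref{abs} shows that
\begin{equation}\label{error}
\int_0^1\|F_k\|_\infty\,dk\lesssim\|f\|_p .
\end{equation}

Let $m_X(k)$ be the mass of $F_k$ on the component $X$ of $N$. Under (P) we need more information on these masses. Call a measurable family $(b_k)_{0<k\le1}$ of functions on $\{\delta>4\}$ \emph{admissible} if
$$\|b_k\|_\infty\lesssim1\qquad\text{and}\qquad\|b_k\|_1\lesssim V(k).$$

\begin{lem}\label{mass}
Each of the quantities $m_X(k)$ and $(c_1-c_2)/g(k)$ has the form $\ip f{b_k}$, with an admissible family $(b_k)$ independent of $f$.
\end{lem}

\begin{proof}
If $N=M$, the quantity $(c_1-c_2)/g(k)$ corresponds to $b_k=G'_k(\psi_1-\psi_2)/g(k)$, which is admissible by Lemma \ref{pot}(ii). If $N=M_0$, it vanishes.

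For a fixed source $h$ on $N'$, the family $k^2G'_kh$ is admissible. This takes care of the mass of $k^2(1-\chi)\ell_k$. An integration by parts gives $\int[\De,\chi_i](v_k-\bar v_k)=-\ip{d\chi_i}{dv_k}$, and we compute this pairing on $N'$, where $\De v_k=-k^2v_k$ on $K$. If $N=M$, only the sum over $i$ matters, and
$$-\ip{d\chi}{dv_k}=\ip{1-\chi}{\De v_k}=-\ip f{k^2G'_k(1-\chi)} .$$
If $N=M_0$, then $\chi_1-\theta$ and $\chi_2+\theta-1$ are sources on $N'=M$, and
\begin{align*}
\ip{d\chi_1}{dv_k}&=\ip f{w_k-k^2G'_k(\chi_1-\theta)},\\
\ip{d\chi_2}{dv_k}&=\ip f{-w_k-k^2G'_k(\chi_2+\theta-1)} .
\end{align*}
The family $(w_k)$ is admissible by Lemma \ref{w}.
\end{proof}

\subsection{A summation lemma}
In this subsection we assume (P), and we do not use $\Rp$. By Lemma \ref{w}, $\|w_s\|_r\lesssim V(s)^{1/r}$. In view of \eqref{mult}, \eqref{PV} and $\beta<2$, the integral
$$\zeta_k=\int_0^k2s\,\De^{1/2}G_sw_s\,ds$$
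converges in $L^r(M)$ for $2\le r<\infty$, and
\begin{equation}\label{zeta}
\|\zeta_k\|_r\lesssim\int_0^kV(s)^{1/r}ds\lesssim kV(k)^{1/r}.
\end{equation}
We have $\partial_sz_s=2sG_sw_s$, and $\|dz_s\|_2^2\lesssim1/g(s)\to0$ as $s\to0$. Therefore
\begin{equation}\label{Tzeta}
dz_k=T\zeta_k .
\end{equation}

\begin{lem}\label{sum}
Let $(b_k)$ be admissible. Let $y_k$ be either $\De^{1/2}G_k\psi_X$ on one of the manifolds $X\in\{M,M_1,M_2\}$, or $g(k)\zeta_k$ on $M$. Then
$$\Big\|\int_\eps^1\ip f{b_k}\,y_k\,dk\Big\|_p\lesssim\|f\|_p,\qquad f\in(L^1\cap L^\infty)(\{\delta>4\}).$$
\end{lem}

\begin{proof}
Choose $p_1>p$ with $p_1'>\beta$, and let $r\in\{2,p_1\}$. For $j\in\mathbb Z$, let $I_j$ be the interval $\{k\in[\eps,1]:2^j\le V(k)<2^{j+1}\}$. We claim that, uniformly in $j$,
\begin{equation}\label{block}
\Big\|\int a(k)y_k\,dk\Big\|_r\lesssim2^{-j/r'}\qquad\text{whenever }|a|\le\mathbf 1_{I_j}.
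\end{equation}
Let $\tau\le\kappa$ be the endpoints of $I_j$. We have $V\simeq2^j$ on $[\tau,\kappa]$, although $\kappa/\tau$ may be very large.

Suppose that $y_k=\De^{1/2}G_k\psi_X$. From $G_\kappa=G_1+\int_\kappa^12sG_s^2\,ds$, together with \eqref{mult} and \eqref{Lr}, we get
$$\|y_\kappa\|_r\lesssim1+\int_\kappa^1s^{-2}V(s)^{-1/r'}ds\lesssim\kappa^{-1}V(\kappa)^{-1/r'} .$$
The last step uses \eqref{PV} and $\beta<r'$. Since $\psi_X=\kappa^2G_\kappa\psi_X+\De G_\kappa\psi_X$,
$$\int a(k)y_k\,dk=\De^{1/2}S_a(\kappa^2G_\kappa\psi_X)+\De S_a\,y_\kappa .$$
Now \eqref{block} follows from \eqref{mult}, \eqref{Lr} and $\|\De S_a\|_{r\to r}\le2\kappa$.

Suppose that $y_k=g(k)\zeta_k$. By the resolvent identity,
$$\zeta_k-\zeta_\tau=\De^{1/2}(w_\tau-w_k)=(k^2-\tau^2)\De^{1/2}G_kw_\tau .$$
With $\tilde a(k)=a(k)g(k)(k^2-\tau^2)$, this gives
$$\int a(k)y_k\,dk=\Big(\int a(k)g(k)\,dk\Big)\zeta_\tau+\De^{1/2}S_{\tilde a}w_\tau .$$
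On $I_j$ we have $g(k)\le2^{-j}k^{-2}$, so $|\tilde a|\le2^{-j}$ and $|\int ag|\le2^{-j}/\tau$. By \eqref{zeta} and \eqref{mult}, both terms have $L^r$ norm $O(2^{-j}2^{j/r})$. This proves \eqref{block}.

We sum over $j$ in the manner of \cite{Bo}. If $E$ has finite volume, then $|\ip{\mathbf 1_E}{b_k}|\lesssim\min(\vol E,2^j)$ on $I_j$. Hence
$$\Big\|\int_\eps^1\ip{\mathbf 1_E}{b_k}\,y_k\,dk\Big\|_r\lesssim\sum_{j\in\mathbb Z}2^{-j/r'}\min(\vol E,2^j)\lesssim(\vol E)^{1/r}.$$
The operator is thus of restricted types $(2,2)$ and $(p_1,p_1)$, uniformly in $\eps$. By the Marcinkiewicz theorem in the form of Stein and Weiss \cite[Chapter V, \S3]{SW}, it is of strong type $(p,p)$, again uniformly in $\eps$.
\end{proof}

\subsection{The Riesz transform on $N'$}
We now prove Proposition \ref{suff}. Assume that $N$ satisfies $\Rp$, and that (H$'$) or (P) holds. By Lemma \ref{local}, $d(1+\De)^{-1/2}$ is bounded on $L^p(N')$. On a compact component of $N'$, the Riesz transform is a pseudodifferential operator of order zero and is bounded on $L^p$. It therefore suffices to prove \eqref{low} for a bounded function $f$ with compact support in a noncompact component of $N'$.

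We first reduce to the case where $f$ vanishes on $\{\delta\le4\}$. In the given component, fix a smooth relatively compact domain $D\supset\{\delta\le6\}$, and $\eta\in C_0^\infty(D)$ equal to $1$ on $\{\delta\le5\}$. Solve $\De\varphi_0=f\mathbf 1_{\{\delta\le4\}}$ in $D$ with Dirichlet boundary conditions, and put $\varphi=\eta\varphi_0$. Then $\|\varphi\|_p+\|\De\varphi\|_p\lesssim\|f\|_p$. The function $f-\De\varphi$ is bounded, compactly supported, and zero on $\{\delta\le4\}$. Moreover $y=\int_\eps^1G'_k\De\varphi\,dk$ satisfies
$$\|dy\|_p\lesssim\|y\|_p+\|\De y\|_p\le2\|\varphi\|_p+2\|\De\varphi\|_p\lesssim\|f\|_p .$$
So we may replace $f$ by $f-\De\varphi$ and use \S\ref{param}.

Write $F_k=F_k^0+\sum_Xm_X(k)\psi_X$, where $F_k^0$ has zero mass on each component $X$ of $N$. By \eqref{identity},
\begin{align*}
\Big\|\int_\eps^1dv_k\,dk\Big\|_p\le{}&\int_0^1\big\|d\big((1-\chi)(v_k-\bar v_k)\big)\big\|_p\,dk+\Big\|\int_\eps^1dG_kf\,dk\Big\|_p\\
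&+\int_0^1\|dG_kF_k^0\|_p\,dk+\sum_X\Big\|\int_\eps^1m_X(k)\,dG_k\psi_X\,dk\Big\|_p\\
&+\Big\|\int_\eps^1(c_1-c_2)\,dz_k\,dk\Big\|_p ,
\end{align*}
where the last term occurs only if $N=M$. The first term is $O(\|f\|_p)$ by Lemma \ref{abs}, and so is the second by \eqref{dS}. For the third we use $\Rp$ on $N$, Lemma \ref{pot}(iii) and \eqref{error}. The last two terms are treated differently in the two cases.

Assume (H$'$). By $\Rp$ and Lemmas \ref{mean} and \ref{hyp}(i), $\|dG_k\psi_X\|_p\lesssim1$. Since $|m_X(k)|\lesssim\|F_k\|_\infty$, the fourth term is controlled by \eqref{error}. If $N=M$, then $\Rp$ and Lemma \ref{pot}(iii) give $\|dz_k\|_p\le\|d\theta\|_p+\|dG_k\De\theta\|_p\lesssim1$. The fifth term is then controlled by \eqref{meanH}.

Assume (P). By Lemma \ref{mass} and \eqref{Tzeta}, each of the remaining integrals has the form $T\int_\eps^1\ip f{b_k}y_k\,dk$, with $b_k$ and $y_k$ as in Lemma \ref{sum} and with $T$ the Riesz transform of $N$. Its $L^p$ norm is therefore $O(\|f\|_p)$.

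This proves \eqref{low} on $N'$, and Proposition \ref{suff} follows. \qed

\subsection{Necessity of the conditions}\label{necsec}
We prove Proposition \ref{nec}. Assume that $M$ satisfies $\Rp$. If one summand is compact, then $g(k)\simeq k^{-2}$ and (P) holds. So we suppose that both are noncompact. By Lemma \ref{w}, $e(k)\simeq1/g(k)=k^2V(k)$. Put
$$W_\kappa=\int_0^\kappa|w_k|\,dk .$$

\begin{lem}\label{W}
We have $\|W_\kappa\|_q\lesssim\kappa V(\kappa)^{1/q}$.
\end{lem}

\begin{proof}
Let $\tilde z=\min(1,(3z_\kappa-1)_+)$ and $\tilde w=\theta-\tilde z$. Both $\tilde w$ and $d\tilde z$ vanish almost everywhere outside $E=K\cup\{|w_\kappa|>1/3\}$, and $\vol E\lesssim V(\kappa)$ by Lemma \ref{w}. Hence $\tilde w\in H^1(M)$ and $\|\tilde w\|_q\lesssim V(\kappa)^{1/q}$. By H\"older's inequality,
$$\|d\tilde z\|_q\le3e(\kappa)^{1/2}(\vol E)^{1/q-1/2}\lesssim\kappa V(\kappa)^{1/q}.$$
Let $S=\int_\eps^\kappa G_k\,dk$ on $M$, and let $f\in C_0^\infty(M)$. Then
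$$\Big\langle\int_\eps^\kappa w_k\,dk,f\Big\rangle=\ip{d\theta}{dSf}=\ip{d\tilde z}{dSf}+\ip{\tilde w}{\De Sf}.$$
From \eqref{dS} and $\|\De S\|_{p\to p}\le2\kappa$ we obtain $\|\int_\eps^\kappa w_k\,dk\|_q\lesssim\kappa V(\kappa)^{1/q}$. For every $k$ we have $w_k\ge0$ on $\Omega_1\setminus K$ and $w_k\le0$ on $\Omega_2\setminus K$. Letting $\eps\to0$ thus gives the estimate outside $K$. On $K$ we have $W_\kappa\le\kappa$.
\end{proof}

\emph{First case: $g$ is bounded.} We show that (H$'$) holds. We have $0\le z_k\le1$ and $|\De z_k|=k^2|w_k|\le k^2$. Every sequence $k\to0$ therefore has a subsequence along which $z_k$ converges in $C^1_{\rm loc}$ to a harmonic function $z:M\to[0,1]$. By \eqref{eprime}, $\ip{dz}{d\theta}\ge\inf e>0$. So $z$ is not constant, and $0<z<1$ by the strong maximum principle. It follows that there are $k_0,c>0$ such that $c\le z_k\le1-c$ on $K$ for all $k\le k_0$.

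For these $k$, the function $\chi_i|w_k|+1-\chi_i$ on $M_i$ is the potential of a source, and it is at least $c$ on $K$. On the other hand $G_k\psi_i\lesssim g_i(k)\lesssim1$. By \eqref{max},
$$G_k\psi_i\lesssim\chi_i|w_k|+1-\chi_i\qquad\text{on }M_i .$$
Integrating in $k$ and using Lemma \ref{W}, we find $\int_0^{k_0}G_k\psi_i\,dk\in L^q$. The integral over $[k_0,1]$ is clearly in $L^q$, so (H$'$) holds.

\emph{Second case: $g$ is unbounded.} Then $e(k)\to0$ as $k\to0$, and we show that (P) holds. The spectral theorem gives $\ip{w_s}{w_k}\ge\|w_k\|_2^2$ for $s\le k$. Integrating in $s$, we get $k\|w_k\|_2^2\le\ip{W_k}{|w_k|}$, hence $k\|w_k\|_2\le\|W_k\|_2$. Moreover $W_k\le\min(k,W_\kappa)$ pointwise for $k\le\kappa$. Since $0<q<2$, it follows from \eqref{eprime} and Lemma \ref{W} that
\begin{align*}
\int_0^\kappa k^{q-2}e'(k)\,dk&\le2\int_M\int_0^\infty k^{q-3}\min(k,W_\kappa)^2\,dk\\
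&=C_q\|W_\kappa\|_q^q\lesssim\kappa^qV(\kappa)\simeq\kappa^{q-2}e(\kappa).
\end{align*}
Let $I(\kappa)=\int_0^\kappa k^{q-3}e(k)\,dk$. Writing $e(k)=\int_0^ke'$ and using Fubini's theorem, we find a constant $A\ge1$ such that
$$I(\kappa)\le\frac1{2-q}\int_0^\kappa k^{q-2}e'(k)\,dk\le A\kappa^{q-2}e(\kappa)=A\kappa I'(\kappa).$$
Thus $\kappa^{-1/A}I(\kappa)$ is nondecreasing. Since $e(s)/s^2$ is nonincreasing, we also have $k^{q-2}e(k)\le qI(k)$. Hence, for $k\le\kappa$,
$$k^{q-2}e(k)\le q\,(k/\kappa)^{1/A}I(\kappa)\le qA\,(k/\kappa)^{1/A}\kappa^{q-2}e(\kappa).$$
This is \eqref{PV} with $\beta=q-1/A$. The proofs of Proposition \ref{nec} and of Theorem \ref{main} are complete. \qed

\subsection{Proof of the corollaries}
If $M$ is isometric at infinity to $M_1$, then it is also isometric at infinity to $M_1\sqcup\mathbb S^n$. For this pair $\gamma(t)\simeq t$, so (P) holds. This proves Corollary \ref{corpert}, which is also the case $b=1$ of Corollary \ref{corsum}.

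For $b\ge2$, let $M'$ be a connected sum of $M_1,\dots,M_{b-1}$, so that $M$ is isometric at infinity to $M'\sqcup M_b$. Repeated use of \eqref{gM} and Lemma \ref{cap} gives $\gamma_{M'}\simeq\min_{i<b}\gamma_{M_i}$. A manifold is $p$-hyperbolic exactly when large compact sets have positive $p$-capacity, and this capacity is additive over the summands (see \cite{De}). So $M'$ is $p$-hyperbolic if and only if one of $M_1,\dots,M_{b-1}$ is. The criterion of Corollary \ref{corsum} now follows from Theorem \ref{main} by induction.

Finally, the Sobolev inequality \eqref{sob} implies $\|e^{-t\De}\|_{1\to\infty}\lesssim t^{-\nu/2}$ \cite{V}. For $\nu>p$ we obtain
$$\|U_{M_i}\|_q\lesssim\int_0^\infty\|e^{-t\De}\psi_i\|_q\frac{dt}{\sqrt t}\lesssim\int_0^\infty(1+t)^{-\frac\nu{2p}}\frac{dt}{\sqrt t}<\infty .$$
Every $M_i$ is then $p$-hyperbolic by Lemma \ref{hyp}(iii). \qed

\subsection{Summands with nonnegative Ricci curvature}\label{ricci}
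Let $M_1,\dots,M_b$ be connected and noncompact, with nonnegative Ricci curvature, and put $V_i(r)=\vol B(o_i,r)$. Each $M_i$ satisfies $\Rp$ for every $p$ \cite{Ba}. The Li--Yau estimate $H_t(o_i,o_i)\simeq1/V_i(\sqrt t)$ \cite{LY} gives
$$\gamma_{M_i}(t)\simeq1+\int_1^t\frac{ds}{V_i(\sqrt s)} .$$
By \cite{Ho}, $M_i$ is $p$-hyperbolic if and only if
\begin{equation}\label{holo}
\int_1^\infty\Big(\frac r{V_i(r)}\Big)^{1/(p-1)}dr<\infty .
\end{equation}
Corollary \ref{corsum} therefore determines the range of boundedness on the connected sum from the functions $V_i$ alone. For power growth the answer is as follows.

\begin{prop}
Suppose in addition that $V_i(r)\simeq r^{d_i}$ for $r\ge1$, with $d_1\ge\dots\ge d_b$. Let $M$ be connected and isometric at infinity to $M_1\sqcup\dots\sqcup M_b$. For $p>2$, the manifold $M$ satisfies $\Rp$ if and only if none of $d_2,\dots,d_b$ lies in the interval $[\frac p{p-1},p]$.
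\end{prop}

\begin{proof}
By \eqref{holo}, the first alternative of Corollary \ref{corsum} holds exactly when $d_j>p$. In the second one, $\gamma\simeq\gamma_{M_j}$. This function is comparable to $t^{1-d_j/2}$, to $1+\log t$ or to $1$, according as $d_j<2$, $d_j=2$ or $d_j>2$. So the second alternative holds exactly when $d_j<q$.
\end{proof}

For instance, the Riesz transform of $\R^n\#(\R\times\mathbb S^{n-1})$ is bounded for every $p\in(2,\infty)$, although this manifold has three ends.

The criterion also decides the critical exponent. Let $2<p_0<n$, and let $M_1$ be $\R^n$ with the metric $dr^2+h(r)^2d\sigma^2$, where $d\sigma^2$ is the round metric of $\mathbb S^{n-1}$. Choose $h$ smooth, increasing and concave, with $h(r)=r$ near $0$ and $h(r)^{n-1}\simeq r^{p_0-1}(\log r)^{p_0}$ for large $r$. The sectional curvature is nonnegative, and $V_1(r)\simeq(r\log r)^{p_0}$ for large $r$. Thus $\gamma_{M_1}$ is bounded, and \eqref{holo} holds exactly for $p\le p_0$. For $p>2$, the manifold $M_1\#M_1$ therefore satisfies $\Rp$ if and only if $p\le p_0$. In contrast with the case of Euclidean ends, the upper endpoint is attained.

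\begin{thebibliography}{99}

\bibitem{Ba} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{C1} G. Carron, \emph{Riesz transforms on connected sums}, Ann. Inst. Fourier 57 (2007), 2329--2343; arXiv:math/0602269.

\bibitem{C2} G. Carron, \emph{Riesz transform on manifolds with quadratic curvature decay}, Rev. Mat. Iberoam. 33 (2017), 749--788.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. 133 (2006), 59--93.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

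\bibitem{CDu} T. Coulhon and N. Dungey, \emph{Riesz transform and perturbation}, J. Geom. Anal. 17 (2007), 213--226.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{Co} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983), 267--283.

\bibitem{De} B. Devyver, \emph{A perturbation result for the Riesz transform}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 937--964; arXiv:1105.5999.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GIS} A. Grigor'yan, S. Ishiwata and L. Saloff-Coste, \emph{Heat kernel estimates on connected sums of parabolic manifolds}, J. Math. Pures Appl. 113 (2018), 155--194.

\bibitem{GH} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. 341 (2008), 859--896.

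\bibitem{HNS} A. Hassell, D. Nix and A. Sikora, \emph{Riesz transforms on a class of non-doubling manifolds II}, arXiv:1912.06405.

\bibitem{HS1} A. Hassell and A. Sikora, \emph{Riesz transforms in one dimension}, Indiana Univ. Math. J. 58 (2009), 823--852.

\bibitem{HS2} A. Hassell and A. Sikora, \emph{Riesz transforms on a class of non-doubling manifolds}, Comm. Partial Differential Equations 44 (2019), 1072--1099.

\bibitem{He1} D. He, \emph{Stability of the Riesz-type inequalities under gluing}, arXiv:2609.21399.

\bibitem{He2} D. He, \emph{Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

\bibitem{Ho} I. Holopainen, \emph{Volume growth, Green's functions, and parabolicity of ends}, Duke Math. J. 97 (1999), 319--346.

\bibitem{J} R. Jiang, \emph{Riesz transform via heat kernel and harmonic functions on non-compact manifolds}, Adv. Math. 377 (2021), 107464.

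\bibitem{JL} R. Jiang and F. Lin, \emph{Riesz transform under perturbations via heat kernel regularity}, J. Math. Pures Appl. 133 (2020), 39--65.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Symmetric Green's functions on complete manifolds}, Amer. J. Math. 109 (1987), 1129--1154.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, 1971.

\bibitem{St} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Tr} H. Triebel, \emph{Interpolation theory, function spaces, differential operators}, North-Holland, 1978.

\bibitem{V} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

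\end{thebibliography}

\end{document}
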